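\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Map}{\underline{Map}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\colim}{colim}
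\newcommand{\Av}{\mathrm{Av}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title{Hochschild cohomology and wild group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a linear category $\cC$ over an algebraically closed field of characteristic $p$. When $p\nmid |G|$, Perry computed the Hochschild cohomology of the invariant category $\cC^G$ and showed that it contains $\HH^\bullet(\cC)^G$ as a summand. We compute it for all finite groups and finite group schemes and, for presentable categories, for all affine algebraic groups. We then find exactly what remains of the summand. If $G$ is $p$-nilpotent, then $\dim\HH^n(\cC)^G\le\delta\dim\HH^n(\cC^G)$, where $\delta$ is the Dilworth number of the group algebra of a Sylow $p$-subgroup. This constant is optimal, and for all other groups no constant exists, even for free actions on smooth projective varieties.
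\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\bk$ of characteristic $p\ge 0$. By a \emph{$\bk$-linear category} we mean a small idempotent-complete $\bk$-linear stable $\infty$-category. For an endofunctor $\phi$ of such a category $\cC$, let $\HC^\bullet(\cC,\phi)$ be the complex of derived natural transformations $\id_\cC\to\phi$, and let $\HH^\bullet(\cC,\phi)$ be its cohomology. The case $\phi=\id_\cC$ gives the Hochschild cohomology $\HH^\bullet(\cC)$. For the category $\Perf(X)$ of perfect complexes on a variety, this is
\begin{equation*}
\HH^\bullet(X)=\Ext^\bullet_{X\times X}(\cO_\Delta,\cO_\Delta).
\end{equation*}

Suppose a finite group $G$ acts on $\cC$ through autoequivalences $\phi_g$, with category of invariants $\cC^G$. Perry \cite[Theorems 1.1 and 4.4]{perry} proved that if $p\nmid|G|$, then
\begin{equation}\label{eq-perry}
\HH^\bullet(\cC^G)\cong\Big(\bigoplus_{g\in G}\HH^\bullet(\cC,\phi_g)\Big)^G,
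\end{equation}
so that $\HH^\bullet(\cC)^G$ is canonically a summand of $\HH^\bullet(\cC^G)$. Later applications, such as \cite{BO,LT}, use the result in this form. The proof passes through the norm functor $\cC_G\to\cC^G$ from coinvariants to invariants, which need not be an equivalence when $p$ divides $|G|$. For the trivial action on $\Perf(\bk)$, it is the inclusion of the perfect complexes of $\bk G$-modules into the bounded derived category.

This paper determines how much of the formula, and how much of the splitting, is true for an arbitrary group. The formula holds in general once the invariants of cohomology are replaced by the homotopy invariants $(-)^{hG}$ of cochains.

\begin{theorem}\label{thm-formula-intro}
For every action of a finite group $G$ on a $\bk$-linear category $\cC$, there is a canonical equivalence
\begin{equation*}
\HC^\bullet(\cC^G)\simeq\bigoplus_{[g]}\HC^\bullet(\cC,\phi_g)^{hZ(g)},
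\end{equation*}
where $[g]$ runs over the conjugacy classes of $G$ and $Z(g)$ is the centralizer of $g$. In particular, $\HC^\bullet(\cC)^{hG}$ is canonically a summand of $\HC^\bullet(\cC^G)$.
\end{theorem}

The shape of this answer is classical. For skew group algebras and Galois coverings, which model $\cC_G$, the corresponding spectral sequences are due to \c{S}tefan \cite{stefan} and Cibils--Redondo \cite{CR}; see \cite{SW} for group algebras. Moreover, Lowen and Van den Bergh \cite{LV} showed that passing from an algebra to its bounded derived category does not change Hochschild cohomology. Our proof retains Perry's idea of inducing the identity functor along the diagonal $G\subset G\times G$, and replaces the norm equivalence by an adjunction.

The subspace $\HH^\bullet(\cC)^G$ behaves in a less predictable way. Assume $p>0$. Recall that $G$ is \emph{$p$-nilpotent} if it has a normal subgroup $N$ of order prime to $p$ such that $P=G/N$ is a $p$-group. In this case we let $\delta(G)$ be the least integer $d$ such that every left ideal of $\bk P$ can be generated by $d$ elements. Following Watanabe \cite{watanabe}, who treated commutative rings, we call this the \emph{Dilworth number} of $\bk P$. It equals $1$ exactly when $P$ is cyclic, and it equals $\binom{r}{\lfloor r/2\rfloor}$ for $P=(\bZ/2)^r$; see Example~\ref{ex-dilworth}.

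\begin{theorem}\label{thm-bound-intro}
Let $G$ be a finite group, and assume $p>0$.
\begin{enumerate}
\item\label{part-bound} If $G$ is $p$-nilpotent, then for every $\bk$-linear category $\cC$ with a $G$-action and every $n$,
\begin{equation*}
\dim\HH^n(\cC)^G\le\delta(G)\cdot\dim\HH^n(\cC^G).
\end{equation*}
Equality holds, with both sides nonzero, for some $n$ and $\cC=\Perf(X)$, where $X$ is a smooth projective variety with a free $G$-action.
\item\label{part-nobound} If $G$ is not $p$-nilpotent, there are a smooth projective variety $X$ with a free $G$-action and an integer $n$ such that $\HH^n(X)^G\ne0$ but $\HH^n(X/G)=0$.
\item\label{part-canonical} If $p$ divides $|G|$, there are a smooth projective variety $X$ with a free $G$-action, an automorphism $\gamma$ of $X$ commuting with $G$, and an integer $n$, such that no linear injection $\HH^n(X)^G\to\HH^n(X/G)$ commutes with $\gamma$.
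\end{enumerate}
\end{theorem}

For a free action, \'etale descent gives $\Perf(X)^G\simeq\Perf(X/G)$. Together with \eqref{eq-perry}, the theorem therefore gives the exact range of validity of Perry's splitting.

\begin{corollary}\label{cor-range}
Assume $p>0$. The graded vector space $\HH^\bullet(\cC)^G$ embeds as a summand of $\HH^\bullet(\cC^G)$ for every $\cC$ if and only if $G$ is $p$-nilpotent with cyclic Sylow $p$-subgroups. The embedding can always be chosen to commute with the $G$-equivariant autoequivalences of $\cC$ if and only if $p\nmid|G|$.
\end{corollary}

The closest earlier work we know is that of Marcos and Volkov \cite{MV}. They compare the Hochschild cohomology of a finite-dimensional algebra with that of its skew group algebra in the modular case, concentrating on the groups that appear in the first assertion of Corollary~\ref{cor-range}. The three families of examples in Theorem~\ref{thm-bound-intro} come from a single construction, which realizes a multiple of any representation as the top Hochschild cohomology of a variety with a free action (Proposition~\ref{prop-realization}).

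Since the proof of Theorem~\ref{thm-formula-intro} avoids coinvariants, it also applies to group schemes. The sum of the $\phi_g$ is then replaced by their integral $\Theta$ over the group, an equivariant endofunctor of the Ind-completion $\Ind(\cC)$; see Definition~\ref{def-theta}.

\begin{theorem}\label{thm-scheme-intro}
Let $G$ be an affine group scheme of finite type over $\bk$.
\begin{enumerate}
\item For any action of $G$ on $\cC$, the complex of $G$-equivariant natural transformations $\Theta\to\id$ computes $\HC^\bullet(\Ind(\cC)^G)$. It also computes $\HC^\bullet(\cC^G)$ if $G$ is finite, or if $\cC$ is proper and generated by equivariant objects.
\item The natural map from the $G$-equivariant Hochschild cohomology of $\cC$ to $\HH^\bullet(\cC^G)$ is injective for all smooth and proper $\cC$ if and only if $G$ is a finite constant group.
\end{enumerate}
\end{theorem}

In characteristic $0$, related descriptions are known for perfect stacks \cite{BFN} and for equivariant matrix factorizations \cite{BFK}. Theorem~\ref{thm-scheme-intro} needs no assumption on $p$, and does not require $\Ind(\cC)^G$ to be compactly generated. One hypothesis does remain: when $\dim G>0$, we do not know whether every smooth and proper $\cC$ is generated by equivariant objects.

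Perry's main application of \eqref{eq-perry} was to fractional Calabi--Yau categories. The groups that arise there are cyclic, so our results apply in every characteristic; see Corollary~\ref{cor-fcy}.

\subsection*{Organization of the paper}
After some preliminaries in \S\ref{sec-prelim}, we prove Theorem~\ref{thm-formula-intro} in \S\ref{sec-formula}. The inequality of Theorem~\ref{thm-bound-intro} is proved in \S\ref{sec-bound}, and the examples are constructed in \S\ref{sec-examples}. Group schemes are the subject of \S\ref{sec-schemes}, and fractional Calabi--Yau categories that of \S\ref{sec-fcy}.

\section{Preliminaries on group actions}\label{sec-prelim}

This section fixes notation, following \cite[\S\S2--3]{perry}. All groups in it are finite, and nothing is assumed about $p$.

\subsection{Invariants and induction}
An action of $G$ on a $\bk$-linear category $\cC$ is a diagram of $\bk$-linear categories indexed by $BG$ with value $\cC$, and $\cC^G$ is its limit. The forgetful functor $U\colon\cC^G\to\cC$ is conservative, and mapping complexes are given by
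\begin{equation}\label{eq-maps}
\Map_{\cC^G}(A,B)\simeq\Map_\cC(UA,UB)^{hG}.
\end{equation}
Here a complex $K$ with a $G$-action is viewed as an object of the unbounded derived category of $\bk G$-modules, and $K^{hG}=\mathrm{RHom}_{\bk G}(\bk,K)$. For a $\bk G$-module $Q$, the symbols $Q^G$ and $Q_G$ denote ordinary invariants and coinvariants.

For $H\subset G$, the restriction functor $\Res^G_H\colon\cC^G\to\cC^H$ has a two-sided adjoint $\Ind_H^G$, given on underlying objects by $\bigoplus_{gH\in G/H}\phi_g$ \cite[Lemma 3.3]{perry}. We put $\Av=\Ind_1^G$. For a second subgroup $L$, base change along $BL\to BG$ gives Mackey's formula
\begin{equation}\label{eq-mackey}
\Res^G_L\Ind_H^G(A)\simeq\bigoplus_{g\in L\backslash G/H}\Ind_{L\cap gHg^{-1}}^L(\phi_gA).
\end{equation}
If $L=H$, the unit $A\to\Res^G_H\Ind_H^G(A)$ is the inclusion of the summand $g=1$.

\begin{lemma}\label{lem-adjoints}
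Let $F\colon\cB\to\cC$ be a $G$-equivariant functor whose underlying functor has a right adjoint. Then $F^H\colon\cB^H\to\cC^H$ has a right adjoint for every $H\subset G$, and these adjunctions are compatible with restriction. The same holds for left adjoints.
\end{lemma}

\begin{proof}
A limit of functors with right adjoints has a right adjoint, computed termwise, provided the termwise adjoints commute with the transition functors \cite[Corollary 4.7.4.18]{HA}. The proviso holds here because the transition functors are equivalences. Compatibility with restriction can be checked after the conservative forgetful functors. The case of left adjoints is dual.
\end{proof}

\subsection{Functor categories}\label{subsec-fun}
We write $\Fun(\cB,\cC)$ for the category of exact $\bk$-linear functors. If $G$ acts on $\cB$ and $\cC$, then $G\times G$ acts on $\Fun(\cB,\cC)$, the first factor through $\cB$ and the second through $\cC$. We regard $G$ as the diagonal subgroup of $G\times G$, and put $G'=1\times G$. Thus $\Fun(\cB,\cC)^G$ is the category of equivariant functors. Since $\Fun(\cB,-)$ preserves limits,
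\begin{equation}\label{eq-second-factor}
\Fun(\cB,\cC)^{G'}\simeq\Fun(\cB,\cC^G).
\end{equation}

Suppose the action on $\cB$ is trivial. Then $G\times G$ acts through its second projection, which maps both $G$ and $G'$ isomorphically onto $G$. So $\Fun(\cB,\cC)^G$ is also identified with $\Fun(\cB,\cC^G)$. Pulling back along this projection, any $\iota\colon\cB\to\cC^G$ gives an object of $\Fun(\cB,\cC)^{G\times G}$, the \emph{inflation} of $\iota$, whose restrictions to $G$ and $G'$ both correspond to $\iota$.

\section{Hochschild cohomology and homotopy invariants}\label{sec-formula}

In this section we prove Theorem~\ref{thm-formula-intro}, in the following more precise form. Put $\cE=\Fun(\cC,\cC)$, and let
\begin{equation*}
\Phi\colon\cE^G\to\Fun(\cC^G,\cC^G)
\end{equation*}
send an equivariant endofunctor to the endofunctor it induces on invariants. By \eqref{eq-maps}, the effect of $\Phi$ on endomorphisms of the identity is a map of algebras
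\begin{equation}\label{eq-natural-map}
\HC^\bullet(\cC)^{hG}\to\HC^\bullet(\cC^G).
\end{equation}

\begin{theorem}\label{thm-formula}
For any action of a finite group $G$ on a $\bk$-linear category $\cC$,
\begin{equation*}
\HC^\bullet(\cC^G)\simeq\Big(\bigoplus_{g\in G}\HC^\bullet(\cC,\phi_g)\Big)^{hG}\simeq\bigoplus_{[g]}\HC^\bullet(\cC,\phi_g)^{hZ(g)},
\end{equation*}
where the groups act by conjugation. The map \eqref{eq-natural-map} is the inclusion of the summand $g=1$.
\end{theorem}

\begin{remark}
If $p\nmid|G|$, homotopy invariants commute with cohomology, and we recover \eqref{eq-perry}.
\end{remark}

The next lemma takes the place of \cite[Lemma 4.7]{perry}.

\begin{lemma}\label{lem-right-adjoint}
The functor $\Phi$ has a right adjoint, which sends $\id_{\cC^G}$ to $\Res^{G\times G}_G\Ind_G^{G\times G}(\id_\cC)$. The unit of this adjunction at $\id_\cC$ agrees with the unit for induction and restriction.
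\end{lemma}

\begin{proof}
Give $\cC^G$ the trivial action, so that $U\colon\cC^G\to\cC$ is equivariant, and put $\cF=\Fun(\cC^G,\cC)$. Precomposition with $U$ is a $G\times G$-equivariant functor $U^*\colon\cE\to\cF$. On $G$-invariants it induces $\Phi$. Since $\Av$ is left adjoint to $U$, precomposition with $\Av$ is a right adjoint $\Av^*$ of $U^*$. By Lemma~\ref{lem-adjoints}, this adjunction passes to the invariants of every subgroup of $G\times G$.

Let $\widetilde U\in\cF^{G\times G}$ be the inflation of $\id_{\cC^G}$. The right adjoint of $\Phi$ sends $\id_{\cC^G}$ to $\Res^{G\times G}_G\Av^*(\widetilde U)$. The unit $\id_\cC\to\Res^{G\times G}_G\Av^*(\widetilde U)$ corresponds to a morphism
\begin{equation*}
\alpha\colon\Ind_G^{G\times G}(\id_\cC)\to\Av^*(\widetilde U),
\end{equation*}
and it remains to show that $\alpha$ is an equivalence.

We may check this after restriction to $G'$. Since $G'G=G\times G$ and $G'\cap G=1$, formula \eqref{eq-mackey} identifies the source of $\alpha$ with $\Ind_1^{G'}(\id_\cC)$. Under \eqref{eq-second-factor}, the forgetful functor $\cE^{G'}\to\cE$ is postcomposition with $U$, so its left adjoint is postcomposition with $\Av$. Hence the source of $\alpha$ becomes $\Av\circ\id_\cC$, while the target becomes $\id_{\cC^G}\circ\Av$. By construction, the resulting map $\Av\to\Av$ is adjoint to the unit $\id_\cC\to U\circ\Av$. It is therefore the identity.
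\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm-formula}}]
Lemma~\ref{lem-right-adjoint} gives
\begin{equation*}
\HC^\bullet(\cC^G)=\Map(\Phi(\id_\cC),\id_{\cC^G})\simeq\Map_{\cE^G}\big(\id_\cC,\Res^{G\times G}_G\Ind_G^{G\times G}(\id_\cC)\big).
\end{equation*}
The elements $(1,g)$ represent the cosets of $G$ in $G\times G$, and $(1,g)$ carries $\id_\cC$ to $\phi_g$. The diagonal permutes these cosets by conjugating $g$. So \eqref{eq-maps} gives the first equivalence of the theorem. By \eqref{eq-mackey},
\begin{equation*}
\Res^{G\times G}_G\Ind_G^{G\times G}(\id_\cC)\simeq\bigoplus_{[g]}\Ind_{Z(g)}^G(\phi_g),
\end{equation*}
and the second equivalence follows because induction is right adjoint to restriction. Finally, \eqref{eq-natural-map} is composition with the unit, which is the inclusion of the summand $g=1$.
\end{proof}

\section{The size of the invariant subspace}\label{sec-bound}

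In this section we prove the inequality of Theorem~\ref{thm-bound-intro}, and find the representations that will make it sharp. We assume $p>0$. Dimensions may be infinite, in which case they are compared as cardinals.

\subsection{The upper bound}
The inequality holds for the whole right side of \eqref{eq-perry}.

\begin{theorem}\label{thm-bound}
Let a $p$-nilpotent group $G$ act on a $\bk$-linear category $\cC$. For every $n$,
\begin{equation*}
\dim\Big(\bigoplus_{g\in G}\HH^n(\cC,\phi_g)\Big)^G\le\delta(G)\cdot\dim\HH^n(\cC^G).
\end{equation*}
\end{theorem}

Let $P$ be a finite $p$-group and $\fm\subset\bk P$ the augmentation ideal. Every nonzero $\bk P$-module has nonzero invariants, so a homomorphism is injective as soon as it is injective on invariants. The injective hull $E(W)$ of a trivial module $W$ is free of rank $\dim W$, and $E(W)^P=W$. The proof of the following lemma is the usual construction of a minimal injective complex, carried out in one degree.

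\begin{lemma}\label{lem-subquotient}
For any complex $K$ of $\bk P$-modules, $\rH^n(K)$ is a subquotient of a free module of rank $\dim\rH^n(K^{hP})$.
\end{lemma}

\begin{proof}
Represent $K$ by a K-injective complex $(I,d)$ of injective modules, so that $K^{hP}\simeq I^P$. Write
\begin{equation*}
(I^n)^P=B\oplus H\oplus W,
\end{equation*}
where $B$ and $B\oplus H$ are the coboundaries and the cocycles of the complex $I^P$. Then $H\cong\rH^n(K^{hP})$. Choose $W'\subset(I^{n-1})^P$ mapping isomorphically onto $B$, and choose injective hulls $E(W')\subset I^{n-1}$ and $E(H),E(W)\subset I^n$.

The map $E(W')\oplus E(H)\oplus E(W)\to I^n$ given by $d$ and the two inclusions is bijective on invariants. Hence it is injective. It splits because its source is an injective module, and a complement has no invariants. Therefore
\begin{equation*}
I^n=dE(W')\oplus E(H)\oplus E(W).
\end{equation*}
Let $Z$ be the module of cocycles in $E(H)\oplus E(W)$. It surjects onto $\rH^n(K)$, because $dE(W')$ consists of coboundaries. On the other hand, $d$ is injective on $W$, hence on $E(W)$. Thus $Z\cap E(W)=0$, and $Z$ embeds in $E(H)$.
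\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm-bound}}]
By Theorem~\ref{thm-formula}, it is enough to prove that
\begin{equation*}
\dim\rH^n(K)^G\le\delta(G)\cdot\dim\rH^n(K^{hG})
\end{equation*}
for every complex $K$ of $\bk G$-modules. Write $P=G/N$, with $P$ a $p$-group and $p\nmid|N|$. Taking $N$-invariants is exact, so $\rH^n(K)^G=\rH^n(K^N)^P$ and $K^{hG}\simeq(K^N)^{hP}$. We may therefore assume $G=P$.

Put $r=\dim\rH^n(K^{hP})$. By Lemma~\ref{lem-subquotient}, the trivial module $\rH^n(K)^P$ is a quotient of a submodule $M\subset(\bk P)^{\oplus r}$. If $r$ is infinite, then $\dim M\le r$. If $r$ is finite, intersecting $M$ with the coordinate flag gives a filtration with $r$ graded pieces, each isomorphic to a left ideal. So $M$ can be generated by $r\delta(P)$ elements, and its trivial quotients have dimension at most $r\delta(P)$.
\end{proof}

\begin{example}\label{ex-dilworth}
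By Nakayama's lemma, $\delta(P)$ is the maximum of $\dim J/\fm J$ over the left ideals $J$. If $P$ is cyclic of order $q$, then $\bk P\cong\bk[t]/(t^q)$ and $\delta(P)=1$. Otherwise $P$ surjects onto $(\bZ/p)^2$, and $\delta(P)\ge\dim\fm/\fm^2\ge2$.

If $P=\prod_i\bZ/q_i$, then $\bk P\cong\bk[t_1,\dots,t_r]/(t_1^{q_1},\dots,t_r^{q_r})$, and $\delta(P)$ is the largest coefficient of $\prod_i(1+x+\dots+x^{q_i-1})$; see \cite{watanabe}. Indeed, the powers of $\fm$ give the lower bound. For the upper bound, a Gr\"obner basis reduces us to monomial ideals. Their minimal generators form an antichain in a product of chains, and the largest antichain is a middle rank \cite{dBTK}.
\end{example}

\subsection{Extremal representations}
Each assertion about varieties in Theorem~\ref{thm-bound-intro} has a counterpart for modules.

\begin{lemma}\label{lem-modules}
Let $G$ be a finite group.
\begin{enumerate}
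\item If $G$ is $p$-nilpotent, there is a finite-dimensional $\bk G$-module $Q$ with $\dim Q_G=1$ and $\dim Q^G\ge\delta(G)$.
\item If $G$ is not $p$-nilpotent, there is a finite-dimensional $\bk G$-module $Q$ with $Q_G=0$ and $Q^G\ne0$.
\item If $p$ divides $|G|$, there is a finite-dimensional representation $Q$ of $G\times\bZ/p$ with $\dim Q^G=\dim Q_G$, such that $\bZ/p$ acts trivially on $Q^G$ and nontrivially on $Q_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With $P=G/N$ as above, choose a left ideal $J\subset\bk P$ with $\dim J/\fm J=\delta(G)$. The module $Q=\bk P/\fm J$ satisfies $Q_G=\bk$ and $Q^G\supset J/\fm J$.

(2) Let $I$ be the injective hull of the trivial $\bk G$-module. It is finite-dimensional and projective. Suppose all its composition factors are trivial. Then the image of $G$ in $\mathrm{GL}(I)$ is a $p$-group. The kernel $N$ acts trivially on a nonzero projective $\bk N$-module, so $p\nmid|N|$. This makes $G$ $p$-nilpotent, contrary to assumption.

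We can therefore choose $Q\subset I$ minimal among the submodules having a nontrivial composition factor. It contains the socle $\bk$ of $I$, so $Q^G\neq 0$. The kernel of a surjection $Q\to\bk$ would contradict minimality, so $Q_G=0$.

(3) Choose $C\subset G$ of order $p$. Write $\bk[C\times\bZ/p]=\bk[t,s]/(t^p,s^p)$, where $1+t$ and $1+s$ generate the two factors. For $Q_0=\bk[t,s]/(t,s)^2$, the space $Q_0^C$ has basis $t,s$ and is killed by $s$, whereas $(Q_0)_C=\bk[s]/(s^2)$. Now $Q=\bk G\otimes_{\bk C}Q_0$ satisfies $Q^G\cong Q_0^C$ and $Q_G\cong(Q_0)_C$ as representations of $\bZ/p$.
\end{proof}

\section{Free actions on projective varieties}\label{sec-examples}

In this section we finish the proof of Theorem~\ref{thm-bound-intro}, by realizing the representations of Lemma~\ref{lem-modules} geometrically. We continue to assume $p>0$.

\begin{proposition}\label{prop-realization}
Let $\Gamma$ be a finite group, and let $Q$ be a representation of $\Gamma$ of finite dimension $v\ge3$ with trivial determinant. There are a smooth projective variety $X$ with a free $\Gamma$-action and an integer $n$ such that
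\begin{equation*}
\HH^n(X/G)\cong Q_G
\end{equation*}
as representations of $\Gamma/G$, for every normal subgroup $G\subset\Gamma$. In particular, $\HH^n(X)\cong Q$.
\end{proposition}

The variety $X$ will be a projective bundle. Its dimension may be much larger than $p$, so we cannot appeal to the Hochschild--Kostant--Rosenberg decomposition. In the top degree it is not needed.

\begin{lemma}\label{lem-top-degree}
Let $\cV$ be a vector bundle of rank $r$ on a smooth projective variety $B$ of dimension $b$, and let $f\colon X\to B$ be the bundle of lines in $\cV$. Put $n=\dim X+b$ and
\begin{equation*}
\cW=\omega_B^2\otimes\det(\cV^\vee)\otimes\big(\Sym^r(\cV^\vee)\big)^\vee.
\end{equation*}
Then $\HH^n(X)\cong\rH^0(B,\cW)^\vee$, compatibly with the automorphisms of the pair $(B,\cV)$.
\end{lemma}

\begin{proof}
In every characteristic, the local-to-global spectral sequence for $\Ext$ on $X\times X$ has the form
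\begin{equation*}
E_2^{i,j}=\rH^i(X,\wedge^j\rT_X)\Longrightarrow\HH^{i+j}(X);
\end{equation*}
see \cite{swan}. On $\bP^{r-1}$, the exterior powers of the Euler sequence
\begin{equation*}
0\to\wedge^{l-1}\rT\to\cO(l)^{\oplus\binom rl}\to\wedge^l\rT\to0
\end{equation*}
show by induction on $l$ that $\wedge^l\rT$ has no higher cohomology. The bundle $\wedge^j\rT_X$ is filtered with quotients $\wedge^l\rT_{X/B}\otimes f^*\wedge^{j-l}\rT_B$, so its higher direct images under $f$ vanish. Hence $E_2^{i,j}=0$ if $i>b$ or $j>\dim X$.

The only term of total degree $n$ is thus $E_2^{b,\dim X}$, and no nonzero differential enters or leaves it. This gives $\HH^n(X)\cong\rH^b(B,f_*\omega_X^{-1})$. The relative Euler sequence gives
\begin{equation*}
f_*\omega_X^{-1}\cong\omega_B^{-1}\otimes\det\cV\otimes\Sym^r(\cV^\vee),
\end{equation*}
and Serre duality finishes the proof. All the isomorphisms used are natural.
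\end{proof}

Fix an ordinary elliptic curve $E$. It has points, and hence line bundles, of every finite order. The next lemma adapts the construction by which Auslander and Kuranishi \cite{AK} produced flat manifolds with prescribed holonomy.

\begin{lemma}\label{lem-abelian}
Every finite group $\Gamma$ acts freely on a power $A$ of $E$, in such a way that $\omega_A^2$ is equivariantly trivial.
\end{lemma}

\begin{proof}
For each subgroup $H\subset\Gamma$ of prime order, choose an embedding $e_H\colon H\to E(\bk)$. Let $A_H$ be the variety of functions $a\colon\Gamma\to E$ such that
\begin{equation*}
a(hx)=a(x)+e_H(h)\qquad\text{for all }h\in H,\ x\in\Gamma,
\end{equation*}
with the action $(\gamma a)(x)=a(x\gamma)$. An element $1\ne h\in H$ has no fixed point on $A_H$, since $(ha)(1)=a(1)+e_H(h)$. Every nontrivial element of $\Gamma$ has a power of prime order, so $\Gamma$ acts freely on $A=\prod_HA_H$.

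A choice of coset representatives identifies $A$ with a power of $E$, on which $\Gamma$ acts by translations and permutations of the factors. Hence $\Gamma$ preserves a nonzero top-degree form up to sign, and preserves its square.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop-realization}}]
Take $A$ as in Lemma~\ref{lem-abelian}, and a nontrivial line bundle $\cM$ on $E$ with $\cM^{v-1}\cong\cO_E$. Put
\begin{equation*}
B=A\times E\times\bP^{v-2},\qquad\cL=\cO_A\boxtimes\cM\boxtimes\cO(2),
\end{equation*}
with $\Gamma$ acting through the first factor. The action on $B$ is free, and $\omega_B^2\otimes\cL^{v-1}$ is equivariantly trivial. Moreover,
\begin{equation}\label{eq-vanishing}
\rH^0(B,\cL^j)=0\qquad\text{if }j=1\text{ or }j<0,
\end{equation}
because of the factor $E$ in the first case and the factor $\bP^{v-2}$ in the second.

Define an equivariant bundle $\cV$ of rank $v+1$ by $\cV^\vee=(Q\otimes\cL)\oplus\cO_B$, and let $X$, $n$ and $\cW$ be as in Lemma~\ref{lem-top-degree}. Then $\Gamma$ acts freely on $X$. Since $\det(\cV^\vee)\cong\cL^v$, we have equivariant isomorphisms
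\begin{equation*}
\cW\cong\bigoplus_{a=0}^{v+1}(\Sym^aQ)^\vee\otimes\omega_B^2\otimes\cL^{v-a}\cong\bigoplus_{a=0}^{v+1}(\Sym^aQ)^\vee\otimes\cL^{1-a}.
\end{equation*}
By \eqref{eq-vanishing}, only the term $a=1$ has sections. Thus $\rH^0(B,\cW)\cong Q^\vee$.

For a normal subgroup $G$, the bundles $\cV$ and $\cW$ descend to bundles $\overline\cV$ and $\overline\cW$ on the smooth projective variety $B/G$, and $X/G$ is the bundle of lines in $\overline\cV$. As $B\to B/G$ is \'etale, $\overline\cW$ is the bundle that Lemma~\ref{lem-top-degree} attaches to $\overline\cV$. Therefore
\begin{equation*}
\HH^n(X/G)\cong\rH^0(B/G,\overline\cW)^\vee\cong\big((Q^\vee)^G\big)^\vee\cong Q_G.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm-bound-intro}}]
The inequality is contained in Theorem~\ref{thm-bound}. For the examples, take $Q$ from the corresponding part of Lemma~\ref{lem-modules}. Let $\Gamma=G$ in parts \eqref{part-bound} and \eqref{part-nobound}, and $\Gamma=G\times\bZ/p$ in part \eqref{part-canonical}. With $m=3|\Gamma|$, the representation $Q^{\oplus m}$ has trivial determinant and dimension at least $3$. Proposition~\ref{prop-realization} gives $X$ and $n$ with
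\begin{equation*}
\HH^n(X)^G\cong(Q^G)^{\oplus m},\qquad\HH^n(X/G)\cong(Q_G)^{\oplus m}.
\end{equation*}
In \eqref{part-bound}, the second space has dimension $m$ and the first has dimension at least $m\delta(G)$, so the inequality is an equality. Part \eqref{part-nobound} is immediate. In \eqref{part-canonical}, let $\gamma$ generate the factor $\bZ/p$. The two spaces have the same dimension, so an injection commuting with $\gamma$ would be an isomorphism. But $\gamma$ acts trivially on the first space and nontrivially on the second.
\end{proof}

\begin{example}
For some groups the splitting already fails on curves. Let $X\to Y$ be a connected \'etale $G$-cover of a smooth projective curve of genus at least $2$. Then $\HH^1=\rH^1(\cO)$ for both curves, and the Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation*}
0\to\rH^1(G,\bk)\to\HH^1(Y)\to\HH^1(X)^G\to\rH^2(G,\bk)\to0.
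\end{equation*}
For $Y$ ordinary of genus $2$ and $G=(\bZ/p)^2$, we get $\dim\HH^1(Y)=2$ and $\dim\HH^1(X)^G=3$.
\end{example}

\section{Actions of group schemes}\label{sec-schemes}

In this section we prove Theorem~\ref{thm-scheme-intro}. Now $G$ is an affine group scheme of finite type over $\bk$, and $p$ is arbitrary.

\subsection{Conventions}
An action of $G$ on a presentable $\bk$-linear stable $\infty$-category $\cD$ is a quasi-coherent sheaf of categories on $BG$ with fiber $\cD$, as in \cite{gaitsgory}. Concretely, it is a cosimplicial module category $\cD^\bullet$ over $\QCoh(G^\bullet)$ with $\cD^0=\cD$, whose structure maps induce equivalences after base change. Thus $\cD^n\simeq\cD\otimes\QCoh(G^n)$. The category $\cD^G$ is the totalization of $\cD^\bullet$, and $U\colon\cD^G\to\cD$ is again the forgetful functor.

An action on a small category $\cC$ is an action on $\Ind(\cC)$, and $\cC^G\subset\Ind(\cC)^G$ consists of the objects that $U$ sends into $\cC$. For a finite constant group, this agrees with \S\ref{sec-prelim}.

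Between presentable categories, $\Fun$ denotes colimit-preserving $\bk$-linear functors. Its formation commutes with base change to affine schemes, so \S\ref{subsec-fun} applies unchanged. So does Lemma~\ref{lem-adjoints}, provided both adjoint functors preserve colimits. Indeed, the adjunction on each cosimplicial term is then obtained by base change, and so commutes with the structure maps.

Let $H\subset\Gamma$ be either $1\subset G$ or the diagonal $G\subset G\times G$, and let $\Gamma$ act on $\cD$. Then $\Gamma/H$ is affine, and by descent $\cD^H$ is the totalization of a cosimplicial category with terms $\cD^n\otimes\QCoh(\Gamma/H)$. Restriction is termwise pullback along $\Gamma/H\to\operatorname{Spec}\bk$. Pushforward along an affine morphism preserves colimits and satisfies base change and the projection formula. By \cite[Corollary 4.7.4.18]{HA}, restriction therefore has a right adjoint $\Coind_H^\Gamma$ with the same three properties.

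We write $R=\Coind_1^G\colon\cD\to\cD^G$. If $\phi\colon\cD\to\cD\otimes\QCoh(G)$ is the coaction and $\pi\colon G\to\operatorname{Spec}\bk$ the projection, then $U\circ R\simeq\pi_*\circ\phi$.

\begin{definition}\label{def-theta}
Put $\cE=\Fun(\cD,\cD)$. The \emph{equivariant Hochschild complex} of $\cD$ is $\HC_G^\bullet(\cD)=\Map_{\cE^G}(\id,\id)$, with cohomology $\HH_G^\bullet(\cD)$. For small $\cC$ we put $\HH_G^\bullet(\cC)=\HH_G^\bullet(\Ind(\cC))$. We also set
\begin{equation*}
\Theta=\Res^{G\times G}_G\Coind_G^{G\times G}(\id_\cD)\in\cE^G,
\end{equation*}
and write $\epsilon\colon\Theta\to\id_\cD$ for the counit.
\end{definition}

The functor underlying $\Theta$ is $\pi_*\circ\phi$, and its equivariant structure comes from conjugation on $G$. For a finite constant group, $\Theta=\bigoplus_g\phi_g$ and $\HC^\bullet_G(\cD)=\HC^\bullet(\cD)^{hG}$.

\subsection{The formula}
As in \eqref{eq-natural-map}, passing to invariants gives a natural map from $\HC_G^\bullet(\cD)$ to $\HC^\bullet(\cD^G)$, and to $\HC^\bullet(\cC^G)$ when $\cD=\Ind(\cC)$.

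\begin{theorem}\label{thm-scheme}
For any action of $G$ on a presentable category $\cD$, there is an equivalence
\begin{equation*}
\HC^\bullet(\cD^G)\simeq\Map_{\cE^G}(\Theta,\id_\cD).
\end{equation*}
If $\cD=\Ind(\cC)$, the right side is also equivalent to $\HC^\bullet(\cC^G)$ in each of the following cases:
\begin{enumerate}
\item\label{case-finite} $G$ is finite.
\item\label{case-generated} $U(\cC^G)$ generates $\cC$ as a thick subcategory, and for all $C,C'\in\cC$ we have $\Ext^i(C,C')=0$ for $i\ll0$.
\end{enumerate}
In all cases, the natural map from $\HC^\bullet_G(\cD)$ is precomposition with $\epsilon$.
\end{theorem}

\begin{remark}
Condition \eqref{case-generated} holds for $\Perf(X)$ if $X$ is projective with a $G$-linearized ample line bundle, whose powers generate. It passes to $G$-stable admissible subcategories, since the projection functor lifts to invariants by Lemma~\ref{lem-adjoints}. It does not force $\cD^G$ to be $\Ind(\cC^G)$. For the trivial action of $\mathbf G_a$ on $\Perf(\bk)$ with $p>0$, the category $\cD^G$ is not compactly generated \cite{HNR}.
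\end{remark}

\begin{lemma}\label{lem-criterion}
Let $\iota\colon\cB\to\cD^G$ be a colimit-preserving functor of presentable $\bk$-linear categories. Assume that the right adjoint $r$ of $u=U\circ\iota$ preserves colimits, and that the map $\beta\colon\iota\circ r\to R$ adjoint to the counit $u\circ r\to\id$ is an equivalence. Then
\begin{equation*}
\Map(\iota,\iota)\simeq\Map_{\cE^G}(\Theta,\id_\cD),
\end{equation*}
and the natural map from $\HC^\bullet_G(\cD)$ is precomposition with $\epsilon$.
\end{lemma}

\begin{proof}
The argument is dual to that of Lemma~\ref{lem-right-adjoint}. Give $\cB$ the trivial action, put $\cF=\Fun(\cB,\cD)$, and let $\widetilde u\in\cF^{G\times G}$ be the inflation of $\iota$. The $G\times G$-equivariant functor $u^*\colon\cE\to\cF$ has left adjoint $r^*$, and both preserve colimits. Hence
\begin{equation*}
\Map(\iota,\iota)\simeq\Map_{\cF^G}\big(\Res^{G\times G}_G\widetilde u,\,u^*\id_\cD\big)\simeq\Map_{\cE^G}\big(\Res^{G\times G}_Gr^*\widetilde u,\,\id_\cD\big).
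\end{equation*}
The map from $\HC_G^\bullet(\cD)$ is precomposition with the counit $\Res^{G\times G}_Gr^*\widetilde u\to\id_\cD$. This counit is adjoint to a morphism
\begin{equation*}
\alpha\colon r^*\widetilde u\to\Coind_G^{G\times G}(\id_\cD),
\end{equation*}
and it suffices to show that $\alpha$ is an equivalence.

Restrict to $G'$, which acts simply transitively on $(G\times G)/G$. By base change, the target of $\alpha$ becomes $\Coind_1^{G'}(\id_\cD)$. Under \eqref{eq-second-factor}, this is the functor $R$, the source of $\alpha$ is $\iota\circ r$, and $\alpha$ is the map $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm-scheme}}]
The first assertion is Lemma~\ref{lem-criterion} with $\iota=\id$.

For the second, let $\iota\colon\Ind(\cC^G)\to\cD^G$ be the colimit-preserving extension of the inclusion of $\cC^G$. That inclusion is fully faithful, so $\Map(\iota,\iota)\simeq\HC^\bullet(\cC^G)$. The functor $u$ preserves compact objects, so $r$ preserves colimits. For $C\in\cD$, the Ind-object $r(C)$ represents the functor
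\begin{equation}\label{eq-represented}
F\mapsto\Map_\cD(UF,C)\simeq\Map_{\cD^G}(F,RC)
\end{equation}
on $\cC^G$. It remains to check that $\beta$ is an equivalence on a set of generators of $\cC$.

In case \eqref{case-finite}, let $C\in\cC$. The object $\phi(C)$ is compact, since $\phi$ is base change to $G$ followed by an autoequivalence. The functor $\pi_*$ preserves compact objects, since $\cO(G)$ is finite-dimensional. So $RC$ lies in $\cC^G$, and it represents \eqref{eq-represented} itself. Thus $\beta_C$ is an equivalence.

In case \eqref{case-generated}, we may take $C=UF_0$ with $F_0\in\cC^G$. Write the regular representation $\cO(G)$ as the filtered union of its finite-dimensional subrepresentations $V_i$. The projection formula gives
\begin{equation*}
RC\simeq F_0\otimes\cO(G)\simeq\colim_iF_0\otimes V_i.
\end{equation*}
For $F\in\cC^G$ and any representation $V$, the complex $\Map_{\cD^G}(F,F_0\otimes V)$ is the totalization of a cosimplicial complex. By compactness of $UF$, its $n$th term is
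\begin{equation*}
\Map_\cC(UF,UF_0)\otimes V\otimes\cO(G)^{\otimes n}.
\end{equation*}
These terms have no cohomology below some degree independent of $n$ and $V$. Each cohomology group of the totalization is therefore computed by a fixed finite partial totalization, and so commutes with filtered colimits in $V$. It follows that the Ind-object $(F_0\otimes V_i)_i$ represents \eqref{eq-represented}. Hence $\beta_C$ is the equivalence $\colim_iF_0\otimes V_i\to RC$.
\end{proof}

\subsection{Failure of the splitting}
If the Lie algebra $\fg$ of $G$ vanishes, then $G$ is a finite constant group, and $\HH^\bullet_G(\cC)\to\HH^\bullet(\cC^G)$ is split injective by Theorem~\ref{thm-formula}. The following converse completes the proof of Theorem~\ref{thm-scheme-intro}.

\begin{proposition}
If $\fg\ne0$, then $G$ acts on a product $X$ of two projective spaces in such a way that $\HH^2_G(\Perf(X))\to\HH^2(\Perf(X)^G)$ is not injective.
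\end{proposition}

\begin{proof}
Choose a closed embedding $G\subset\mathrm{GL}(W)$. Let $X=X'\times X''$, where $X'$ and $X''$ are the spaces of lines in $\bk\oplus W$ and $\bk\oplus\fg^\vee$. By \cite[Theorem 1.2]{BFN}, we have $\cE\simeq\QCoh(X\times X)$. The identity corresponds to $\cO_\Delta$, and $\Theta$ to $a_*\cO_{G\times X}$, where $a(g,x)=(x,gx)$. The map $\epsilon$ is restriction to $\{1\}\times X$.

Let $S\subset G$ be the first infinitesimal neighborhood of the identity, which is stable under conjugation. The equivariant exact sequence
\begin{equation*}
0\to\fg^\vee\otimes\cO_\Delta\to a_*\cO_{S\times X}\to\cO_\Delta\to0
\end{equation*}
defines a morphism $\xi\colon\cO_\Delta\to\fg^\vee\otimes\cO_\Delta[1]$ in $\cE^G$. Since $\epsilon$ factors through the middle term, $\xi\circ\epsilon=0$. The sequence is the pushout of
\begin{equation}\label{eq-atiyah}
0\to\Delta_*\Omega_X^1\to\cO_{X\times X}/I_\Delta^2\to\cO_\Delta\to0
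\end{equation}
along the dual of the infinitesimal action. So, for a basis $e_i$ of $\fg$, the components of $\xi$ are up to sign the vector fields $\xi_i$ generated by the $e_i$.

The inclusion $\fg^\vee=\Hom(\bk,\fg^\vee)\subset\mathfrak{pgl}(\bk\oplus\fg^\vee)$ is an equivariant injection $\theta\colon\fg^\vee\to\rH^0(X'',\rT_{X''})$. Contracting the class of \eqref{eq-atiyah} with these vector fields gives an equivariant morphism $\eta\colon\fg^\vee\otimes\cO_\Delta\to\cO_\Delta[1]$. By Theorem~\ref{thm-scheme}, the class $\eta\circ\xi\in\HH^2_G(\Perf(X))$ maps to zero in $\HH^2(\Perf(X)^G)$.

To see that this class is nonzero, forget the equivariance and apply the multiplicative edge map $\HH^\bullet(X)\to\rH^0(X,\wedge^\bullet\rT_X)$. The image is $\pm\sum_i\theta(e^i)\wedge\xi_i$, where $e^i$ is the dual basis. Its component in $\rH^0(\rT_{X'})\otimes\rH^0(\rT_{X''})$ is $\pm\sum_i\xi_i'\otimes\theta(e^i)$, where $\xi_i'$ is the vector field of $e_i$ on $X'$. This is nonzero, because both $\fg\to\mathfrak{pgl}(\bk\oplus W)$ and $\theta$ are injective.
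\end{proof}

\section{Application to fractional Calabi--Yau categories}\label{sec-fcy}

In this section we extend \cite[Corollary 1.3]{perry} to all characteristics. For a proper $\bk$-linear category $\cC$ with a Serre functor $\rS_\cC$, we define Hochschild homology as in \cite{perry} by $\HH_\bullet(\cC)=\HH^\bullet(\cC,\rS_\cC)$. We use Perry's result that conjugation by $\rS_\cC$ is the identity on $\HH^\bullet(\cC)$ \cite[Proposition 1.2]{perry}, which holds for every $p$.

\begin{corollary}\label{cor-fcy}
Let $\bZ/q$, with $q\ge2$, act on a proper $\bk$-linear category $\cC$. Suppose that a generator acts by an autoequivalence $\sigma$ for which $\rS_\cC=\sigma\circ[n]$ is a Serre functor. Then the graded vector space
\begin{equation*}
\HH^\bullet(\cC)\oplus\HH_\bullet(\cC)^{\bZ/q}[-n]
\end{equation*}
is isomorphic to a summand of $\HH^\bullet(\cC^{\bZ/q})$. For $q=2$, there is a canonical equivalence
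\begin{equation*}
\HC^\bullet(\cC^{\bZ/2})\simeq\HC^\bullet(\cC)^{h\bZ/2}\oplus\HC^\bullet(\cC,\rS_\cC)^{h\bZ/2}[-n].
\end{equation*}
\end{corollary}

\begin{proof}
If $p>0$, then $\bZ/q$ is $p$-nilpotent and $\delta(\bZ/q)=1$. So Theorem~\ref{thm-bound}, or \eqref{eq-perry} if $p=0$, shows that $\HH^\bullet(\cC)^{\bZ/q}\oplus\HH^\bullet(\cC,\sigma)^{\bZ/q}$ embeds in $\HH^\bullet(\cC^{\bZ/q})$ degree by degree. The first term is all of $\HH^\bullet(\cC)$, because shifts and the Serre functor act trivially. The second is $\HH_\bullet(\cC)^{\bZ/q}[-n]$. The last assertion is Theorem~\ref{thm-formula} for $G=\bZ/2$.
\end{proof}

\begin{remark}
For $q=2$ and $p\ne2$, the summand is the whole space, and we recover Perry's corollary. For $q=p=2$ it can be smaller. If $\cC=\Perf(\bk)$ has the trivial action, the summand is two-dimensional, whereas $\HH^i(\cC^{\bZ/2})$ is two-dimensional for every $i\ge0$.
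\end{remark}

\end{document}
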